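\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\para}[1]{\bigskip\noindent\emph{#1}}
\newcommand{\dP}{\vec P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\id}{\mathrm{id}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title{Directed Homotopy Beyond Non-Positive Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goubault and Mimram proved that two directed paths in a non-positively curved precubical set, such as the semantics of a program with mutexes, are dihomotopic as soon as they are homotopic. We extend this theorem from connected components to whole path spaces, and to precubical sets which need not be aspherical. Under a local condition that we call \emph{sliding}, the inclusion of the space of directed paths into the space of all paths \emph{has a retraction after a single suspension}. It is thus split injective in every homology theory. If sliding holds only up to dimension~$d$, the inclusion is injective on homology up to degree $d-2$, and the case $d=2$ is the theorem of Goubault and Mimram. The suspension cannot be removed and the range of degrees cannot be enlarged. We then turn to programs with resources of arbitrary capacity. We determine exactly which policies for nesting locks guarantee that homotopy and dihomotopy coincide, and which ones guarantee the splitting.
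\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

In the geometric semantics of concurrency, a program is turned into a space $C$ built from cubes. Its executions are the paths which go forward in time, called directed paths. Two executions are equivalent when they are dihomotopic, that is, when one can be deformed into the other through directed paths~\cite{datc}. The object to be understood is therefore the space $\dP(C)_x^y$ of directed paths between two states. Classical topology has much more to say about the space $P(C)_x^y$ of all paths, which is a loop space up to homotopy. It is then natural to ask what is lost by the \emph{comparison map}
\[
\iota\colon\dP(C)_x^y\hookrightarrow P(C)_x^y .
\]

Goubault and Mimram~\cite{GM} showed that $\iota$ is injective on path components when $C$ is non-positively curved, which is the case for programs synchronized by mutexes. They left open the case of resources of larger capacity~\cite[\S4]{GM}. There, components tell only a small part of the story. If $n$ threads each pass once through a section guarded by a semaphore of capacity $n-1$, the executions form a sphere of dimension $n-2$. The main result of this article is that, under a local condition weaker than non-positive curvature, \emph{the space of directed paths is a retract of the space of all paths after one suspension}. In particular, no homology class of executions is lost by forgetting the direction of time, and every cohomology class of executions comes from the loop space.

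\para{The sliding property.}
The cube property of~\cite{GM} says that a square can be pushed along an edge which commutes with both of its directions. We call a precubical set \emph{$d$-sliding} when the same is true of cubes of dimension at most~$d$, and \emph{sliding} when it is true in all dimensions. In contrast to Gromov's condition, the cube swept out by this motion is not required to be present. We prove the following.
\begin{enumerate}
\item If $C$ is sliding, then $\iota$ has a retraction after one suspension. If $C$ is $d$-sliding, then $\iota$ is injective on homology in degrees at most $d-2$ (Theorem~\ref{thm:main}).
\item Both statements are sharp. For sliding $C$, the map $\iota$ need not be injective on homotopy groups. For $d$-sliding $C$, it need not be injective on homology in degree $d-1$ (Examples~\ref{ex:suspension} and~\ref{ex:matchbox}).
\item A sliding precubical set is non-positively curved exactly when $\iota$ is always an equivalence onto a union of components (Corollary~\ref{cor:npc}).
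\end{enumerate}
The retraction is explicit. It makes a path monotone one coordinate at a time, and the suspension parameter serves to choose the moment at which that coordinate is crossed.

\para{Resources of arbitrary capacity.}
Call semaphore a resource of capacity at least~$2$. We consider programs in which mutexes are used freely and semaphores are used in blocks. A \emph{nesting policy} says which other resources may be used inside a block of a given semaphore. Theorem~\ref{thm:class} classifies all policies, for all capacities and for paths between states where no semaphore is held.
\begin{enumerate}
\item Homotopy and dihomotopy coincide for all programs obeying a policy if and only if the policy is acyclic and allows no mutex inside a semaphore block.
\item The comparison map splits after one suspension for all programs obeying a policy if and only if the policy allows no resource at all inside a semaphore block.
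\end{enumerate}

\para{Related work.}
The theorem of~\cite{GM} was obtained by rewriting $2$-cells. Variants are known for simple programs with mutexes~\cite{datc} and for certain topological lattices~\cite{Krishnan}. We use the hyperplanes of CAT(0) cube complexes~\cite{Gromov,Sageev,Chepoi,Roller} instead of rewriting, and we claim no originality for what these give in degree~$0$. Spaces of directed paths have been described by subspace arrangements and by permutohedra by Meshulam and Raussen~\cite{MR} and by Ziemia\'nski~\cite{Z}; see also~\cite{PT}. Lemma~\ref{lem:times} is a version of these descriptions.

The closest results in positive degree that we know of concern polyhedral products. Dobrinskaya~\cite{Dob} expressed the loop homology of polyhedral products of simply connected spaces through diagonal arrangements, and obtained a stable splitting for products of suspensions. She also observed that the complements of these arrangements have contractible components in the flag case. Tril~\cite{Tril} showed that a real moment-angle complex whose missing faces pairwise intersect is the suspension of such a complement. In that case Proposition~\ref{prop:straight} is a counterpart of the classical splitting of $Z\to\Omega\Sigma Z$ after suspension. Our retraction is inspired by the James--Hopf invariants~\cite{James} and by Chen's iterated integrals~\cite{Chen}. To our knowledge, the splitting of $\iota$ under a local hypothesis is new.

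For semaphores, Raussen~\cite{R00,R21} and Fajstrup~\cite{F18} gave local criteria for spaces of executions to be connected or highly connected. The induction in Proposition~\ref{prop:acyclic} is their method. Homotopic executions which are not dihomotopic have long been known~\cite{FGR,datc}. The point of Section~\ref{sec:counter} is to produce a failure for every policy not covered by the positive results.

\para{Contents of the article.}
We first fix notation for path spaces (Section~\ref{sec:paths}), define sliding precubical sets (Section~\ref{sec:sliding}) and put coordinates on their universal covers (Section~\ref{sec:coord}). We then study directed paths inside a cube (Section~\ref{sec:times}), construct the retraction (Section~\ref{sec:straight}) and deduce Theorem~\ref{thm:main} (Section~\ref{sec:main}). Finally we recall the semantics of programs (Section~\ref{sec:sem}), prove the positive results about them (Section~\ref{sec:positive}) and give the counterexamples which complete Theorem~\ref{thm:class} (Sections~\ref{sec:counter} and~\ref{sec:class}).

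\section{Cube properties in higher dimensions}

\subsection{Precubical sets and their path spaces}\label{sec:paths}
We refer to~\cite{datc,GM} for precubical sets. We use the same letter for a precubical set $C$ and for its realization, the CW complex made of one copy of $[0,1]^n$ for each $n$-cube. Its $d$-skeleton is $C^{(d)}$. No finiteness is assumed. A \emph{dipath} is a finite concatenation of paths, each of which is non-decreasing in the coordinates of some cube. Given vertices $x$ and $y$, the spaces $\dP(C)_x^y\subseteq P(C)_x^y$ of dipaths and of paths from $x$ to $y$ carry the compact-open topology.

An \emph{edge dipath} is a sequence of consecutive edges. A \emph{flip} replaces two consecutive edges which form one side of a square by the other side. Two edge dipaths are \emph{dihomotopic} when they are related by flips, and \emph{homotopic} when they lie in the same path component of $P(C)_x^y$. For all the precubical sets considered below, the dihomotopy classes are the path components of $\dP(C)_x^y$; see Corollary~\ref{cor:times}, and also~\cite{F05}. Homotopy and dihomotopy thus coincide exactly when $\iota$ is injective on~$H_0$.

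If $C'\to C$ is a covering and $x'$ lies over $x$, lifting paths gives compatible homeomorphisms
\begin{equation}\label{eq:cover}
P(C)_x^y\cong\coprod_{y'}P(C')_{x'}^{y'},\qquad
\dP(C)_x^y\cong\coprod_{y'}\dP(C')_{x'}^{y'},
\end{equation}
where $y'$ ranges over the vertices above $y$.

Given a space $Z$, we write $\Sigma Z_+$ for the based space obtained from $Z\times[0,1]$ by collapsing $Z\times\{0,1\}$. It is a point when $Z$ is empty.

\begin{defi}
A map $f\colon Z\to Z'$ is \textbf{$\Sigma$-split} when there is a based map $r\colon\Sigma Z'_+\to\Sigma Z_+$ such that $r\circ\Sigma f_+$ is homotopic to the identity.
\end{defi}

Such a map is split injective in every homology theory and split surjective in every cohomology theory. The following facts are immediate.

\begin{lem}\label{lem:formal}
A map with a left homotopy inverse is $\Sigma$-split, and so is the inclusion of an open and closed subspace. Composites and disjoint unions of $\Sigma$-split maps are $\Sigma$-split. If $g\circ f$ is $\Sigma$-split, then so is~$f$.
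\end{lem}

\subsection{Sliding precubical sets}\label{sec:sliding}
A \emph{half-edge} at a vertex $v$ is an edge together with one of its two ends, this end being at~$v$. It may be outgoing or incoming. A \emph{corner} of an $n$-cube is a vertex of the corresponding copy of $[0,1]^n$. It determines a vertex of $C$ and $n$ half-edges at that vertex, which are said to \emph{span} the cube.

\begin{defi}
A precubical set is \emph{simple} when, for $n\geq1$, the $n$ half-edges at a corner of an $n$-cube are distinct, and their set determines both the cube and the corner.
\end{defi}

In this case the sets of half-edges at $v$ which span a cube form a simplicial complex, the \emph{link} of~$v$. Two half-edges $e,f$ at $v$ are \emph{independent} when they span a square. We then write $f/e$ for the half-edge of this square which is parallel to $f$ and based at the other end of~$e$.

\begin{defi}\label{def:sliding}
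Let $C$ be a simple precubical set.
\begin{enumerate}
\item $C$ has the \emph{cube property} when, for all pairwise independent $e,f,g$, the half-edges $f/e$ and $g/e$ are independent and $(g/e)/(f/e)=(g/f)/(e/f)$.
\item $C$ is \textbf{$d$-sliding}, for $d\geq2$, when it has the cube property and the following holds for all $k\leq d$: if $e_1,\dots,e_k$ span a cube and $e$ is independent of each of them, then $e_1/e,\dots,e_k/e$ span a cube.
\item $C$ is \textbf{sliding} when it is $d$-sliding for all~$d$.
\item $C$ is \emph{non-positively curved} when its links are flag, that is, when pairwise independent half-edges always span a cube.
\end{enumerate}
\end{defi}

The cube property says that three squares which fit together around a vertex extend to a hollow cube. As in the proofs of~\cite[\S2.2]{GM}, we read it regardless of the way in which the directions of each square are numbered. Being $2$-sliding is the same as being simple with the cube property. Simplicity is weaker than the geometricity assumed in~\cite[\S1.3]{GM}.

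\begin{exa}
A non-positively curved precubical set is sliding: $e,e_1,\dots,e_k$ span a cube, and the required cube is one of its faces. If $C$ is $d$-sliding then $C^{(d)}$ is sliding. In particular, all skeleta of dimension at least~$2$ of non-positively curved precubical sets are sliding. They describe systems which run on a bounded number of processors.
\end{exa}

\begin{exa}\label{ex:RK}
Let $E$ be a finite set. For $z\in[0,1]^E$ put $\supp z=\{e\mid 0<z_e<1\}$. Given a family $K$ of subsets of $E$ which is closed under taking subsets, let
\[
R(K)=\{z\in[0,1]^E\mid\supp z\in K\}.
\]
This is the real moment-angle complex of $K$. It is sliding for every~$K$. So is the analogous subcomplex of the grid $\R^E$, which is a cubical model of a pattern space of~\cite{MR}.
\end{exa}

\begin{rem}\label{rem:GM}
The theorem of~\cite[\S2.2]{GM} is proved under three hypotheses: a corner is closed by at most one pair of edges, the cube property holds, and the two initial edges of a square coincide if and only if its two final edges do. These allow \emph{degenerate} squares, whose two sides are the same path, and they allow several squares with the same boundary. Discard the degenerate squares and keep one square for each remaining boundary. This affects neither homotopy nor dihomotopy of edge dipaths, and the resulting $2$-dimensional precubical set is simple. It still has the cube property. Indeed, if a face of a hollow cube is degenerate, then two of the adjacent faces share a corner and hence have the same boundary, which makes the opposite face degenerate as well. The case $d=2$ of Theorem~\ref{thm:main} therefore contains that theorem in its full generality.
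\end{rem}

\subsection{Coordinates on the universal cover}\label{sec:coord}
We first fill in all the missing cubes. This completion is standard, compare~\cite{HW} and~\cite[\S1.3]{GM}. It is a \emph{cube complex}, meaning that faces are glued by arbitrary isometries.

\begin{lem}\label{lem:completion}
A $2$-sliding precubical set $C$ is a subcomplex of a cube complex $\widehat C$ which has the same $2$-skeleton and whose links are flag simplicial complexes.
\end{lem}
\begin{proof}
Let $e_1,\dots,e_n$ be pairwise independent half-edges at a vertex. For a word $w$ of distinct indices and an index $i$ not in $w$, define $e_i/w$ by $e_i/\varnothing=e_i$ and $e_i/wj=(e_i/w)/(e_j/w)$. By induction on $w$, the cube property shows that the $e_i/w$ are pairwise independent, so that this makes sense. It also shows that they do not change when two consecutive letters of $w$ are exchanged. They thus depend only on the set $A$ of letters of~$w$. The squares spanned by $e_i/A$ and $e_j/A$ define a map from the $2$-skeleton of $[0,1]^n$ to $C$, with half-edges $e_1,\dots,e_n$ at the origin. It is the only such map sending squares to squares, since a square is determined by any of its corners. Parallel edges have the same orientation, so exactly one vertex of $[0,1]^n$ has all its half-edges outgoing.

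Let $\widehat C$ have one $n$-cube for each set of $n$ pairwise independent outgoing half-edges at a vertex, its faces being read from the map above. For $n\leq2$ these are the cubes of $C$. Every cube of $C$ restricts to such a map and is determined by its initial corner, so $C\subseteq\widehat C$. By the existence and uniqueness just proved, the corners of $n$-cubes of $\widehat C$ at $v$ correspond bijectively to the sets of $n$ pairwise independent half-edges at~$v$.
\end{proof}

A \emph{hyperplane} of a cube complex is a class of edges under the equivalence relation generated by being opposite in a square. We use the following classical theorem~\cite{Gromov,Sageev,Chepoi,Roller}; see~\cite[Appendix~B]{Leary} for complexes of unbounded dimension.

\begin{thm}\label{thm:cat0}
Let $Y$ be a simply connected cube complex whose links are flag simplicial complexes, and let $H$ be its set of hyperplanes. Then $Y$ is contractible. It is isomorphic to a complex made of finite-dimensional faces of $[0,1]^H$, in such a way that the direction of each edge is its hyperplane and
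\begin{enumerate}
\item a face belongs to $Y$ whenever all its vertices do,
\item the edge distance between two vertices is the number of coordinates in which they differ,
\item the coordinatewise majority of three vertices of $Y$ is a vertex of~$Y$.
\end{enumerate}
\end{thm}

In the rest of this section, $C$ is connected and $2$-sliding, $Y\subseteq[0,1]^H$ is the universal cover of $\widehat C$, and $\widetilde C\subseteq Y$ is the preimage of~$C$. It has the same $2$-skeleton as $Y$, so it is the universal cover of $C$. Opposite edges of a square have the same orientation. After reflecting some coordinates, we can thus assume that every edge goes from $0$ to~$1$. Dipaths are then non-decreasing in every coordinate.

\begin{lem}\label{lem:parallel}
Suppose that $C$ is sliding. If two faces of $Y$ have the same set $S$ of directions and one of them lies in $\widetilde C$, then so does the other.
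\end{lem}
\begin{proof}
Let $v$ and $v'$ be their initial vertices, the face at $v$ being in $\widetilde C$. We argue by induction on the distance from $v$ to $v'$. Let $w$ be the second vertex of a shortest edge path from $v$ to~$v'$. It differs from $v$ in one coordinate $g$, where it agrees with $v'$. We have $g\notin S$, since $v$ and $v'$ both vanish on $S$. For $h\in S$, write $u^h$ for the vertex $u$ with its $h$-coordinate changed. The majority of $w$, $v^h$ and $(v')^h$ is $w^h$. Hence $v,w,v^h,w^h$ are the vertices of a square of $Y$, and so of $\widetilde C$. The sliding condition is local, so it holds in $\widetilde C$. It shows that the face at $w$ with directions $S$ lies in~$\widetilde C$.
\end{proof}

For a subcomplex $A\subseteq[0,1]^E$ containing the extreme vertices $\mathbf0$ and $\mathbf1$, we abbreviate $\dP(A)_{\mathbf0}^{\mathbf1}$ and $P(A)_{\mathbf0}^{\mathbf1}$ to $\dP(A)$ and $P(A)$. We identify vertices of $[0,1]^E$ with subsets of $E$. For a strict partial order $\prec$ on $E$, let
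\[
O(\prec)=\{z\in[0,1]^E\mid z_f>0\text{ implies }z_e=1\text{ whenever }e\prec f\}.
\]
This is the union of the faces all of whose vertices are down-sets.

There is no dipath in $\widetilde C$ from $x$ to $y$ unless $x\leq y$ coordinatewise. For vertices $x\leq y$, let $E=\{h\mid x_h<y_h\}$. We call the elements of this finite set \emph{events}. Let $\pi\colon Y\to[0,1]^E$ be the projection. It identifies the interval
\[
I=\{z\in\widetilde C\mid x\leq z\leq y\}
\]
with a subcomplex of $[0,1]^E$, and $\dP(\widetilde C)_x^y$ with $\dP(I)$. For distinct events, write $e\prec f$ when no vertex $v$ of $Y$ has $v_e=0$ and $v_f=1$. Let $K$ be the family of subsets of $E$ which are the set of directions of some cube of~$\widetilde C$.

\begin{prop}\label{prop:interval}
The relation $\prec$ is a strict partial order, and $\pi$ identifies $\{z\in Y\mid x\leq z\leq y\}$ with $O(\prec)$. No member of $K$ contains two comparable events, and $\pi(\widetilde C)\subseteq R(K)$. If $C$ is sliding, then $I=R(K)\cap O(\prec)$.
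\end{prop}
\begin{proof}
A shortest edge path from $x$ to $y$ changes one coordinate at a time, so $e\prec f$ and $f\prec e$ cannot both hold. Transitivity is then clear. Let $V$ be the set of vertices of $Y$ between $x$ and $y$, seen as subsets of $E$. They are down-sets. Taking majorities with $x$ or with $y$ shows that $V$ is closed under intersection and union. Taking majorities with both shows that $\pi(v)\in V$ for every vertex $v$ of $Y$.

Let $D$ be a down-set. For $f\in D$ and $e\notin D$ we do not have $e\prec f$, so some $v_{e,f}\in V$ contains $f$ but not~$e$. Then $D=\bigcup_{f\in D}\bigcap_{e\notin D}v_{e,f}$ belongs to $V$. By Theorem~\ref{thm:cat0}(1), the interval in $Y$ is $O(\prec)$.

A square with directions $e$ and $f$ has vertices with all four values of $(z_e,z_f)$, so $e$ and $f$ are incomparable. The inclusion $\pi(\widetilde C)\subseteq R(K)$ holds by definition of $K$. Finally, if $C$ is sliding, Lemma~\ref{lem:parallel} shows that a face of $O(\prec)$ lies in $\widetilde C$ exactly when its set of directions is in~$K$.
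\end{proof}

\section{When directed paths split off}

\subsection{Directed paths inside a cube}\label{sec:times}
Let $E$ be a non-empty finite set and let $A\subseteq[0,1]^E$ be a subcomplex containing $\mathbf0$ and $\mathbf1$. The \emph{carrier} of a point is the smallest face containing it. For $\gamma\in\dP(A)$ and $e\in E$, let
\[
J_e(\gamma)=\{s\mid0<\gamma_e(s)<1\},\qquad
\tau_e(\gamma)=\int_0^1\bigl(1-\gamma_e(s)\bigr)\,ds .
\]
The set $J_e(\gamma)$ is a non-empty open interval $(s_e^-,s_e^+)$. It contains $\tau_e(\gamma)$, because
\begin{equation}\label{eq:window}
\tau_e(\gamma)-s_e^-=\int_{J_e}(1-\gamma_e),\qquad
s_e^+-\tau_e(\gamma)=\int_{J_e}\gamma_e .
\end{equation}
We say that $J_e$ \emph{precedes} $J_f$ when $s_e^+\leq s_f^-$. A dipath lies in $O(\prec)$ if and only if $J_e$ precedes $J_f$ whenever $e\prec f$.

\begin{lem}\label{lem:clopen}
If $\{e,f\}\notin K$, then on $\dP(R(K))$ the intervals $J_e$ and $J_f$ are disjoint and their order is locally constant.
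\end{lem}
\begin{proof}
They are disjoint by definition of $R(K)$. Their order is then the sign of the continuous and nowhere vanishing function $\tau_f-\tau_e$.
\end{proof}

For $t\in(0,1)^E$ and $s\in[0,1]$, let $F(t,s)$ be the face on which $z_e=1$ if $t_e<s$ and $z_e=0$ if $t_e>s$. Let $T(A)$ be the set of those $t$ such that $F(t,s)\subseteq A$ for all~$s$. This condition depends only on the ordered partition of $E$ defined by $t$, and it passes to refinements. Hence $T(A)$ is open in $\R^E$. The next lemma is known in several forms~\cite{MR,Z}.

\begin{lem}\label{lem:times}
The map $\tau=(\tau_e)_{e\in E}$ is a homotopy equivalence $\dP(A)\to T(A)$.
\end{lem}
\begin{proof}
Since $\tau_e(\gamma)\in J_e(\gamma)$, the face $F(\tau(\gamma),s)$ is contained in the carrier of $\gamma(s)$. So $\tau$ lands in $T(A)$.

Let $\sigma^{t,\varepsilon}$ be the path whose $e$-coordinate rises linearly from $0$ to $1$ during $[t_e-\varepsilon,t_e+\varepsilon]$. Call $\varepsilon>0$ \emph{admissible} for $t$ when $\sigma^{t,\varepsilon}\in\dP(A)$. In that case $\tau(\sigma^{t,\varepsilon})=t$, and all smaller values are admissible too. For $t\in T(A)$, let $\rho(t)$ be half the sup-distance from $t$ to $\R^E\setminus T(A)$. It is admissible: given $s$, moving to $s$ each $t_e$ with $|t_e-s|<\rho(t)$ gives a point $t'\in T(A)$ with $\sigma^{t,\rho(t)}(s)\in F(t',s)$. Thus $\sigma(t)=\sigma^{t,\rho(t)}$ is a continuous section of~$\tau$.

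Given $\gamma$, put $t=\tau(\gamma)$ and $\varepsilon(\gamma)=\min_e\int_0^1\gamma_e(1-\gamma_e)>0$. By~\eqref{eq:window}, the point $\sigma^{t,\varepsilon(\gamma)}(s)$ lies in the carrier of $\gamma(s)$ for every~$s$. We can therefore deform $\gamma$ linearly into $\sigma^{t,\varepsilon(\gamma)}$ within $\dP(A)$, and then vary $\varepsilon$ linearly from $\varepsilon(\gamma)$ to $\rho(t)$. This is a homotopy from the identity to $\sigma\circ\tau$.
\end{proof}

\begin{cor}\label{cor:times}
\leavevmode
\begin{enumerate}
\item The path components of $\dP(A)$ are the dihomotopy classes of edge dipaths from $\mathbf0$ to~$\mathbf1$.
\item The inclusion $\dP(A^{(d)})\subseteq\dP(A)$ induces isomorphisms on $H_i$ for $i\leq d-2$, with any coefficients.
\item For $n\geq2$, the space $\dP(\partial[0,1]^n)$ is homotopy equivalent to $S^{n-2}$.
\end{enumerate}
\end{cor}
\begin{proof}
(1) A point of $T(A)$ with distinct coordinates describes an edge dipath. A generic path in $T(A)$ only crosses walls on which exactly two coordinates agree, and such crossings are exactly the flips. (2) The set $T(A^{(d)})$ is obtained from $T(A)$ by removing the subspaces on which $d+1$ coordinates agree. These have codimension $d$, so the inclusion is $(d-1)$-connected by general position. (3) Here $T(A)$ is the open cube with its diagonal removed.
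\end{proof}

\subsection{Straightening paths}\label{sec:straight}
We begin with a single coordinate. Let $f\colon[0,1]\to[0,1]$ be continuous with $f(0)=0$ and $f(1)=1$, and let $t$ be a time at which $c=f(t)$ lies in $(0,1)$. Write $m(s)$ and $M(s)$ for the minimum and the maximum of $f$ on the closed interval with ends $s$ and $t$, and put $\varphi(s)=m(s)(1-M(s))$. The \emph{straightening} of $f$ at $t$ is
\[
f^t(s)=
\begin{cases}
\varphi(s)/(1-c)&\text{if }s\leq t,\\
1-\varphi(s)/c&\text{if }s\geq t.
\end{cases}
\]
Both formulas give $c$ at $s=t$.

\begin{lem}\label{lem:straight}
The function $f^t$ is continuous and depends continuously on $(f,t)$. Moreover,
\begin{enumerate}
\item $f^t$ is non-decreasing, with $f^t(0)=0$ and $f^t(1)=1$,
\item if $f(s)\in\{0,1\}$ then $f^t(s)\in\{0,1\}$,
\item if $f$ is non-decreasing then $f^t=f$.
\end{enumerate}
\end{lem}
\begin{proof}
The numbers $m(s)$ and $M(s)$ are continuous in $(f,t,s)$. As $s$ moves away from $t$, neither $m(s)$ nor $1-M(s)$ can increase. So $\varphi$ is non-decreasing on $[0,t]$ and non-increasing on $[t,1]$. If $f(s)\in\{0,1\}$, then $m(s)=0$ or $M(s)=1$, so $\varphi(s)=0$. This gives (1) and~(2). If $f$ is non-decreasing, then $\varphi(s)=f(s)(1-c)$ for $s\leq t$ and $\varphi(s)=c(1-f(s))$ for $s\geq t$, which gives~(3).
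\end{proof}

\begin{prop}\label{prop:straight}
For every $K$, the inclusion $\dP(R(K))\subseteq P(R(K))$ is $\Sigma$-split.
\end{prop}
\begin{proof}
Let $E=\{1,\dots,n\}$. Let $P_j\subseteq P(R(K))$ consist of the paths whose first $j$ coordinates are non-decreasing, so that $P_0=P(R(K))$ and $P_n=\dP(R(K))$. It is enough to show that each inclusion $P_j\subseteq P_{j-1}$ is $\Sigma$-split.

Let $\gamma\in P_{j-1}$ and $0<\gamma_j(t)<1$. Let $\gamma^{[t]}$ be obtained from $\gamma$ by replacing $\gamma_j$ with its straightening at~$t$. By Lemma~\ref{lem:straight}(2), we have $\supp\gamma^{[t]}(s)\subseteq\supp\gamma(s)$ for all $s$. Since membership of $R(K)$ depends only on the support, $\gamma^{[t]}$ is a path in $R(K)$, and it lies in~$P_j$. Define $r\colon\Sigma(P_{j-1})_+\to\Sigma(P_j)_+$ by
\[
r(\gamma,t)=
\begin{cases}
\bigl(\gamma^{[t]},\,3\gamma_j(t)-1\bigr)&\text{if }\frac13\leq\gamma_j(t)\leq\frac23,\\
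\text{the base point}&\text{if }\gamma_j(t)\leq\frac13\text{ or }\gamma_j(t)\geq\frac23.
\end{cases}
\]
The two cases are closed subsets of $P_{j-1}\times[0,1]$ on whose intersection the formulas agree, and the second contains $t=0$ and $t=1$. So $r$ is well defined and continuous.

Let $\chi(u)=\max(0,\min(1,3u-1))$. For $\gamma\in P_j$, Lemma~\ref{lem:straight}(3) gives $r(\gamma,t)=(\gamma,\chi(\gamma_j(t)))$. The function $\chi\circ\gamma_j$ fixes $0$ and $1$. Hence
\[
(\gamma,t)\longmapsto\bigl(\gamma,\ (1-\lambda)\chi(\gamma_j(t))+\lambda t\bigr),\qquad 0\leq\lambda\leq1,
\]
is a homotopy from the restriction of $r$ to the identity of $\Sigma(P_j)_+$.
\end{proof}

The same suspension coordinate is used at each of the $n$ steps. This is why a single suspension is enough, however long the paths are.

\subsection{The comparison theorem}\label{sec:main}

\begin{thm}\label{thm:main}
Let $x$ and $y$ be vertices of a precubical set $C$, and let $\iota\colon\dP(C)_x^y\to P(C)_x^y$ be the comparison map.
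\begin{enumerate}
\item If $C$ is sliding, then $\iota$ is $\Sigma$-split.
\item If $C$ is $d$-sliding, then $\iota$ is injective on $H_i$ for $i\leq d-2$, with any coefficients.
\end{enumerate}
\end{thm}
\begin{proof}
We may assume that $C$ is connected. By~\eqref{eq:cover} and Lemma~\ref{lem:formal}, we may replace $C$ with $\widetilde C$. If $x\leq y$ fails, there are no dipaths. If $x=y$, there is only the constant one. Both cases are trivial, so we use the notation of Proposition~\ref{prop:interval} with $E\neq\varnothing$.

(1) The composite $\dP(\widetilde C)_x^y\to P(\widetilde C)_x^y\to P(R(K))$ of $\iota$ with the map induced by $\pi$ is the composite of inclusions
\[
\dP(I)\subseteq\dP(R(K))\subseteq P(R(K)).
\]
By Proposition~\ref{prop:interval}, the subspace $\dP(I)$ is defined by the conditions that $J_e$ precedes $J_f$ for $e\prec f$, and these pairs are not in $K$. By Lemma~\ref{lem:clopen}, it is open and closed in $\dP(R(K))$. The second inclusion is $\Sigma$-split by Proposition~\ref{prop:straight}. Lemma~\ref{lem:formal} now shows that $\iota$ is $\Sigma$-split.

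(2) The skeleton $\widetilde C^{(d)}$ is sliding, so (1) applies to it. Its inclusion into $\widetilde C$ induces isomorphisms on $H_i$ for $i\leq d-2$ on both kinds of path spaces. For dipaths this is Corollary~\ref{cor:times}(2), applied to~$I$. For paths, the inclusion of the $d$-skeleton is $d$-connected, so the induced map on path spaces is $(d-1)$-connected.
\end{proof}

For $d=2$, we recover the fact that homotopic dipaths are dihomotopic. Neither part of the theorem can be improved.

\begin{exa}\label{ex:suspension}
The suspension is needed. The precubical set $C=\partial[0,1]^4$ is sliding. We have $\dP(C)\simeq S^2$ by Corollary~\ref{cor:times}(3), and $P(C)\simeq\Omega S^3$. On $\pi_3$, the comparison map is a homomorphism $\Z\to\pi_4(S^3)=\Z/2$, which is not injective.
\end{exa}

\begin{exa}\label{ex:matchbox}
The range of degrees is optimal for every $d\geq2$. Let $C$ be the boundary of $[0,1]^{d+2}$ with the interior of one facet removed. It contains the $d$-skeleton of the cube, so it is $d$-sliding. It is a disc, so its path spaces are contractible. But the dipaths between the extreme vertices of the removed facet form a space homotopy equivalent to $S^{d-1}$. So $\iota$ is not injective on $H_{d-1}$. This is the higher-dimensional version of Fahrenberg's example~\cite{Fahrenberg}. It also shows that the cube property alone does not imply the splitting.
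\end{exa}

Non-positive curvature is precisely the case in which nothing has to be split off within a component.

\begin{cor}\label{cor:npc}
For a sliding precubical set $C$, the following are equivalent:
\begin{enumerate}
\item[(i)] $C$ is non-positively curved,
\item[(ii)] for all vertices $x,y$, the path components of $\dP(C)_x^y$ are contractible,
\item[(iii)] for all vertices $x,y$, the map $\iota$ is a weak homotopy equivalence from $\dP(C)_x^y$ to a union of path components of $P(C)_x^y$.
\end{enumerate}
\end{cor}
\begin{proof}
We work again in $\widetilde C$. If (i) holds, then $\widetilde C=Y$ is contractible, and so are its path spaces. For $x\leq y$ we have $I=O(\prec)$. The set $T(I)$ is defined by the inequalities $t_e<t_f$ for $e\prec f$, so it is convex and non-empty. Lemma~\ref{lem:times} and~\eqref{eq:cover} give (ii) and~(iii).

If (i) fails, take a face of $Y$ of least dimension $n\geq3$ which is not in $\widetilde C$, and let $x,y$ be its extreme vertices. By Lemma~\ref{lem:parallel}, we have $I=R(K)=\partial[0,1]^n$. Thus $\dP(\widetilde C)_x^y\simeq S^{n-2}$, and (ii) fails. Moreover $\pi$ retracts $\widetilde C$ onto $I$, so $P(\widetilde C)_x^y$ has $P(I)\simeq\Omega S^{n-1}$ as a retract. It therefore has non-zero homology in degree $2n-4>n-2$, and (iii) fails.
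\end{proof}

\section{Programs with resources of arbitrary capacity}

\subsection{Precubical semantics}\label{sec:sem}
Fix a set of \emph{resources}, each with a \emph{capacity} $\kappa_r\geq1$. A resource is a \emph{mutex} if its capacity is $1$, and a \emph{semaphore} otherwise. Programs are generated by
\[
p::=\mathbf 1\mid A\mid P_m\mid V_m\mid P_a;p;V_a\mid p;p\mid p+p\mid p\parallel p\mid p^*,
\]
where $A$ is an action, $m$ is a mutex and $a$ is a semaphore. We call $P_a;p;V_a$ a \emph{block} of $a$ with \emph{body} $p$, and abbreviate $P_r;V_r$ to $[r]$. As in~\cite[\S1.2]{GM}, programs are assumed to be conservative: the net consumption of each resource is the same in both branches of a choice, and is zero in the body of a loop.

Following the same reference, a program $p$ defines a precubical set $U_p$ with labelled edges, a beginning vertex and an end vertex. The program $\mathbf1$ gives a point, an instruction gives an edge, and parallel composition gives the tensor product. Sequence, choice and loop glue their constituents, together with some auxiliary edges, along beginning and end vertices. The links of $U_p$ are built from points by joins and disjoint unions, so $U_p$ is non-positively curved.

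For each resource $r$ there is a function $u_r$ on the vertices of $U_p$ which vanishes at the beginning, increases by one along edges labelled $P_r$, decreases by one along edges labelled $V_r$, and is constant along other edges. For a semaphore, it is non-negative. The \textbf{semantics} $C_p\subseteq U_p$ consists of the cubes all of whose vertices satisfy $0\leq u_r\leq\kappa_r$ for every~$r$. A vertex is \emph{idle} when $u_a=0$ for every semaphore~$a$. The beginning and the end are idle. Without semaphores, $C_p$ is the semantics of~\cite{GM} and every vertex is idle.

\begin{defi}
A \textbf{nesting policy} is a set $\cN$ of pairs $(a,b)$ of distinct resources in which $a$ is a semaphore. A program \emph{obeys} $\cN$ when $(a,b)\in\cN$ whenever an operation on $b$ occurs, at any depth, in the body of a block of~$a$. A program is \emph{flat} when it obeys the empty policy.
\end{defi}

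\begin{exa}
Let $\kappa_a=2$ and $p=[a]\parallel[a]\parallel[a]$. This program is flat, and $C_p$ is the boundary of $[0,2]^3$. The cube property fails at the beginning vertex, so Theorem~\ref{thm:main} does not apply directly. The example also explains why we restrict to idle endpoints. If the third thread stays inside its block, the two orders in which the other threads can run are not dihomotopic. They are homotopic, since $C_p$ is simply connected.
\end{exa}

Let $\widetilde U$ be the universal cover of $U_p$, and let $C'\subseteq\widetilde U$ be the preimage of $C_p$. This is a covering of $C_p$. By~\eqref{eq:cover}, it is enough to study the comparison map of $C'$ between vertices $x\leq y$ lying over idle vertices. We fix such a pair, and let $(E,\prec)$ be the ordered set of events given by Proposition~\ref{prop:interval} for $U_p$. Parallel edges have the same label, so events are labelled.

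\begin{lem}\label{lem:sections}
There is a family of subsets of $E$, called \emph{sections}, any two of which are disjoint or nested, with the following properties.
\begin{enumerate}
\item Each section $B$ has a least element $\alpha_B$ labelled $P_a$ and a greatest element $\omega_B$ labelled $V_a$, for some semaphore $a$. Its other elements come from the body of a block of~$a$. Every operation on a semaphore in $E$ is $\alpha_B$ or $\omega_B$ for exactly one~$B$.
\item An event outside $B$ is below all of $B$, above all of $B$, or incomparable with all of~$B$.
\end{enumerate}
\end{lem}
\begin{proof}
We use induction on $p$. For a parallel composition, $\widetilde U$ is a product and the endpoints are idle in both factors. The ordered set $E$ is the disjoint union of the two ordered sets given by the factors.

When $U_p$ is glued from constituents along vertices, $\widetilde U$ is a tree of copies of their universal covers, joined at cut vertices. A dipath never returns to a vertex. So the interval from $x$ to $y$ is a chain of intervals in constituents, and $E$ is the ordinal sum of their ordered sets. The endpoints of these intervals are idle in their constituents, since each lies over a beginning or end vertex or is one of $x$ and $y$.

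In a block, the only idle vertices are the beginning and the end. Thus $E$ is empty, or it is the ordinal sum of $P_a$, an execution of the body, and $V_a$. In the latter case we add $E$ itself as a section. Both properties are preserved by disjoint unions and ordinal sums.
\end{proof}

A section $B$ is \emph{active} at a point $z$ when $z_{\alpha_B}>0$ and $z_{\omega_B}<1$. Along a dipath, it is active during an open interval of time $J_B$, which contains $J_e$ for all $e\in B$.

\begin{lem}\label{lem:legal}
A dipath $\gamma\in\dP([0,1]^E)$ lies in $C'$ if and only if
\begin{enumerate}
\item[(a)] $J_e$ precedes $J_f$ whenever $e\prec f$,
\item[(b)] for each mutex $m$, the intervals $J_e$ of the operations on $m$ are pairwise disjoint, and performing these operations in the order of their intervals, starting from $u_m(x)$, keeps $u_m$ in $\{0,1\}$,
\item[(c)] for each semaphore $a$, at most $\kappa_a$ sections of $a$ are active at any time.
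\end{enumerate}
\end{lem}
\begin{proof}
Condition (a) says that $\gamma$ lies in $\widetilde U$. A point then lies in $C'$ when all the vertices of its carrier satisfy the bounds on the $u_r$. On a cube with two directions operating on $m$, the function $u_m$ takes at least three values. If no carrier along $\gamma$ is such a cube, the values of $u_m$ on these carriers are the partial sums described in~(b). Finally, the maximum of $u_a$ on the vertices of the carrier of $z$ is the number of sections of $a$ active at~$z$.
\end{proof}

\subsection{Flat programs and acyclic policies}\label{sec:positive}
In a flat program, each section can be shrunk to a single event. This brings us back to Proposition~\ref{prop:straight}.

\begin{prop}\label{prop:flat}
If $p$ is flat, the comparison map of $C_p$ between any two idle vertices is $\Sigma$-split.
\end{prop}
\begin{proof}
The sections are pairwise disjoint, and contain no operation on a resource other than $\alpha_B$ and $\omega_B$. Let $E'\subseteq E$ be obtained by keeping only $\alpha_B$ from each section $B$. Let $K'$ be the family of subsets of $E'$ which contain no comparable pair, at most one operation on each mutex, and at most $\kappa_a$ events labelled $P_a$ for each semaphore~$a$. For any cube of $C'$, the directions which lie in $E'$ form a member of $K'$. This follows from the definition of $\prec$ and from the bounds on the $u_r$. So projection gives a map $\pi'\colon C'\to R(K')$.

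Let $D\subseteq\dP(R(K'))$ consist of the dipaths which satisfy (a) and (b) of Lemma~\ref{lem:legal} for the events of~$E'$. By Lemma~\ref{lem:clopen}, it is open and closed. The composite of $\iota$ with the map induced by $\pi'$ is
\[
\dP(C')_x^y\xrightarrow{\ \pi'\ }D\subseteq\dP(R(K'))\subseteq P(R(K')).
\]
By Lemma~\ref{lem:formal} and Proposition~\ref{prop:straight}, it is enough to find a left homotopy inverse $j$ of the first map.

For each section $B$, fix a linear extension of $\prec$ on $B$. Let $\theta_B\colon[0,1]\to[0,1]^B$ be the corresponding edge dipath, run at constant speed. For $\delta\in D$, let $j(\delta)$ have coordinates $\theta_B\circ\delta_{\alpha_B}$ on each section $B$, and the same coordinates as $\delta$ elsewhere. Then $J_B(j(\delta))=J_{\alpha_B}(\delta)$. Condition (a) holds inside each section by the choice of $\theta_B$, and for the other pairs by Lemma~\ref{lem:sections}(2). Condition (b) is inherited from $\delta$, and (c) holds because $\delta$ lies in $R(K')$. So $j$ maps $D$ to $\dP(C')_x^y$.

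Given $\gamma\in\dP(C')_x^y$ and $\lambda\in[0,1]$, define $\gamma^\lambda$ by leaving the coordinates outside sections unchanged and putting
\[
\gamma^\lambda_B(s)=\max\bigl(\gamma_B(s),\ \theta_B(\lambda\gamma_{\alpha_B}(s))\bigr)
\]
coordinatewise on each section. This is a non-decreasing path from $\mathbf0$ to $\mathbf1$. Inside a section it satisfies (a), because $O(\prec)$ is closed under maxima. We have $J_B(\gamma^\lambda)\subseteq J_B(\gamma)$, since $\gamma^\lambda_B(s)$ equals $\gamma_B(s)$ whenever the latter is $\mathbf0$ or $\mathbf1$. This gives (c), and together with Lemma~\ref{lem:sections}(2) it gives (a) for the other pairs. Condition (b) is unaffected. Thus $\gamma^\lambda\in\dP(C')_x^y$.

Clearly $\gamma^0=\gamma$. To identify $\gamma^1$, put $c=\gamma_{\alpha_B}(s)$. If $c=1$, then $\theta_B(c)=\mathbf1$. If $c<1$, the other coordinates of $\gamma_B(s)$ vanish, and the $\alpha_B$-coordinate of $\theta_B(c)$ is $\min(1,|B|c)\geq c$. In both cases $\gamma_B(s)\leq\theta_B(c)$. Hence $\gamma^1=j(\pi'\gamma)$.
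\end{proof}

In degree $0$, some nesting can be allowed.

\begin{prop}\label{prop:acyclic}
Suppose that $\cN$ has no cycle and no pair whose second member is a mutex. If $p$ obeys $\cN$, then homotopic edge dipaths between idle vertices of $C_p$ are dihomotopic.
\end{prop}
\begin{proof}
Two homotopic edge dipaths lift to $C'$ with the same endpoints $x\leq y$, and so they are two linear extensions of $(E,\prec)$. Regard the operations on semaphores as ordinary actions. This gives a flat program whose semantics contains $C_p$, and in which the two dipaths are dihomotopic by Proposition~\ref{prop:flat}. A flip never exchanges two operations on the same mutex. So the two dipaths order the operations on each mutex in the same way. Let $<$ be the partial order generated by $\prec$ and by these total orders. Both dipaths are linear extensions of $<$, and every down-set of $<$ satisfies the bounds on mutexes.

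Call a down-set of $<$ \emph{legal} when it also satisfies the bounds on semaphores. The set $E$ is legal. For a legal $D\neq E$, call an event $e\notin D$ \emph{enabled} when $D\cup\{e\}$ is a legal down-set. We claim that there is an enabled $e$ such that $D\cup\{e,f\}$ is legal for every other enabled~$f$.

If some minimal element of $E\setminus D$ is not the acquisition of a semaphore, we take it as~$e$. Otherwise, it is enough to find a minimal element labelled $P_b$ with $u_b(D)=0$, because $\kappa_b\geq2$. If no semaphore is held at $D$, any minimal element will do. If some are held, then by acyclicity there is a held semaphore $a$ such that $(a,b)\notin\cN$ for every held semaphore~$b$. Take a section $B$ of $a$ which is active at $D$, and a $\prec$-minimal element $e$ of $B\setminus D$.

By the hypothesis on $\cN$, the event $e$ is not an operation on a mutex. So any chain for $<$ ending at $e$ ends with a step $e'\prec e$. If $e'\in B$, then $e'\in D$ by minimality. If $e'\notin B$, then $e'\prec\alpha_B\in D$ by Lemma~\ref{lem:sections}(2). Hence $e$ is minimal in $E\setminus D$, and is labelled $P_b$ for some semaphore~$b$. As $e\neq\alpha_B$, it comes from the body of a block of $a$. So $(a,b)\in\cN$ and $b$ is not held. This proves the claim.

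We now show, by induction on $|E\setminus D|$, that there is a chain of legal down-sets from $D$ to $E$ adding one event at a time, and that any two such chains are dihomotopic in~$C'$. Let $e$ be as in the claim. By induction at $D\cup\{e\}$, chains starting with $e$ exist and are all dihomotopic. Consider a chain starting with $f\neq e$. By induction at $D\cup\{e,f\}$ there is a chain starting with $f,e$, and by induction at $D\cup\{f\}$ the two are dihomotopic. One flip turns the latter into a chain starting with $e$. Taking $D=\varnothing$ ends the proof.
\end{proof}

\subsection{Counterexamples}\label{sec:counter}
Both constructions trap a thread inside a block. Dipaths cannot release it, whereas an ordinary path can move it backwards out of the way.

\begin{prop}\label{prop:counter0}
Suppose that $\cN$ has a cycle or a pair whose second member is a mutex. Then some program obeying $\cN$ has two executions, from its beginning to its end, which are homotopic but not dihomotopic.
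\end{prop}
\begin{proof}
Take either a cycle $(a_1,a_2),\dots,(a_n,a_1)$ of distinct semaphores in $\cN$, or a pair $(a_1,a_2)\in\cN$ with $a_2$ a mutex, in which case we put $n=2$. Indices are taken modulo~$n$. Let $p$ be the parallel composition of the following threads:
\begin{itemize}
\item the \emph{holders}, which are copies of $H_i=P_{a_i};[a_{i+1}];[a_{i+1}];V_{a_i}$, there being $\kappa_{a_i}-1$ copies for $i=1,2$ and $\kappa_{a_i}$ copies for $i\geq3$,
\item the \emph{driver} $G;[a_1];G$, where $G=P_{a_1};[a_2];V_{a_1}$,
\item one \emph{extra} thread $[a_1]$.
\end{itemize}
If $a_2$ is a mutex there is no copy of $H_2$. So $p$ obeys $\cN$ in both cases.

A holder is \emph{parked} when it is between its two occurrences of $[a_{i+1}]$. Park the holders one at a time, in the order $H_2,\dots,H_n,H_1$. Each of them finds a free unit of the resources it needs. One unit of $a_1$ and one unit of $a_2$ are now free, and the other $a_i$ are exhausted. Let the driver run its first $G$. Then run the central $[a_1]$ of the driver and the extra thread, one after the other. Finally let the driver run its second $G$, and let the holders finish in the reverse order. The two possible orders in the middle give two executions $\gamma$ and~$\gamma'$.

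\emph{They are homotopic.} They differ by the loop $\ell$ which bounds the $2\times2$ grid spanned by the two middle copies of $[a_1]$. There is at least one copy of $H_1$. Move it back from its parked position to its beginning. This never increases $u_{a_1}$, and it needs one unit of $a_2$, which is free all along~$\ell$. So the product of this path with $\ell$ lies in~$C_p$. After the move, two units of $a_1$ are free and the whole grid lies in $C_p$. Hence $\ell$ is null-homotopic.

\emph{They are not dihomotopic.} Let $g$ and $g'$ be the two positions of the driver at which it holds both $a_1$ and $a_2$. Call an execution \emph{pinned} when all holders are parked whenever the driver is at $g$ or at $g'$. Both $\gamma$ and $\gamma'$ are pinned. When the driver is at $g$ or $g'$ and all holders are parked, every $a_i$ is exhausted. No holder can then make a step, forwards or backwards. So an execution is pinned as soon as it contains one such vertex for $g$ and one for~$g'$.

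A flip changes a single vertex $v$ of an execution. The two edges at $v$ belong to different threads, so a neighbour of $v$ on the execution has the driver in the same position as $v$. It follows that flips preserve pinned executions. In a pinned execution, the holders stay parked while the driver goes from $g$ to $g'$, leaving only one unit of $a_1$. The central $[a_1]$ of the driver therefore lies entirely before or entirely after the extra thread. A flip exchanges only two events, so it cannot pass from one case to the other.
\end{proof}

\begin{prop}\label{prop:counterH}
Let $a\neq b$ be semaphores, of capacities $l$ and $k$ respectively. There is a program obeying $\{(a,b)\}$ whose comparison map, from the beginning to the end, is not injective on $H_{2k+l-4}(-;\Z)$.
\end{prop}
\begin{proof}
Let $p$ be the parallel composition of
\[
T_0=P_a;[b];[b];V_a,\qquad T_1=[b];[a];[b],
\]
of $k-1$ copies of $[b];[b]$, and of $l-1$ copies of $[a]$. We write $\dP$ for its space of executions. Apart from the $a$-section of $T_0$, the sections fall into three \emph{rounds}: the $k+1$ first $b$-sections, the $l$ other $a$-sections, and the $k+1$ second $b$-sections. We view $S^{n-2}$ as the unit sphere in the hyperplane of $\R^n$ where the coordinates sum to zero. For a non-constant vector $u\in\R^n$, we write $\hat u\in S^{n-2}$ for its normalized orthogonal projection on this hyperplane.

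\emph{A cycle.} Given a round of $n$ sections and $\xi\in S^{n-2}$, let $\rho(\xi)$ be the dipath, parametrized by $[-2,2]$, which runs the $i$-th section at constant speed during $[\xi_i-\frac1{2n},\xi_i+\frac1{2n}]$. The $n$ sections are never all active, because $\max\xi-\min\xi\geq1/\sqrt n$. Define
\[
F\colon S^{k-1}\times S^{l-2}\times S^{k-1}\to\dP
\]
as follows. The execution $F(\xi,\eta,\zeta)$ performs the $P_a$ of $T_0$, then the three rounds according to $\rho(\xi)$, $\rho(\eta)$ and $\rho(\zeta)$, and then the $V_a$ of $T_0$. It uses at most $k$ units of $b$ and $l$ units of $a$ at any time. Let $c$ generate the reduced homology of $S^{l-2}$, and put $z=[S^{k-1}]\times c\times[S^{k-1}]$. This class has degree $2k+l-4$.

\emph{It dies among all paths.} During the second round, nobody holds $b$. We can thus deform the family $\rho(\eta)$ into the family which first moves $T_0$ back to its beginning, then follows $\rho(\eta)$, and then moves $T_0$ forward again. With $T_0$ at its beginning, the whole box spanned by the $l$ sections of the second round lies in $C_p$. This box is convex, so the family is null-homotopic. Hence $\iota F$ is homotopic to a map which does not depend on $\eta$. Since $c$ is a reduced class, $\iota_*F_*z=0$.

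\emph{It survives among dipaths.} Given $\gamma\in\dP$, assign to each section $B$ the time $\tau_{\alpha_B}(\gamma)$, at which it is active. The three rounds give vectors $u\in\R^{k+1}$, $v\in\R^l$ and $w\in\R^{k+1}$. We use the indices $0$ and $1$ for the sections of $T_0$ and~$T_1$. Neither $u$ nor $w$ is constant, since $\kappa_b=k$. If $u_0\leq u_1$ and $w_1\leq w_0$, then $u_0<v_1<w_0$. In that case $T_0$ holds $a$ at time $v_1$, so $v$ is not constant either.

Let $D=\{\xi_0\leq\xi_1\}$ and $D'=\{\zeta_1\leq\zeta_0\}$, two closed hemispheres of $S^{k-1}$. Let $Q$ be the quotient of $D\times S^{l-2}\times D'$ by its boundary. Define $q\colon\dP\to Q$ by $q(\gamma)=(\hat u,\hat v,\hat w)$ when $u_0\leq u_1$ and $w_1\leq w_0$, and by the base point when $u_0\geq u_1$ or $w_1\geq w_0$. These closed sets cover $\dP$ and the two definitions agree on their intersection, so $q$ is continuous. For $\gamma=F(\xi,\eta,\zeta)$ we have $\hat u=\xi$, $\hat v=\eta$ and $\hat w=\zeta$. So $qF$ is the map which collapses the complement of the interior of $D\times S^{l-2}\times D'$. By the K\"unneth formula, it sends $z$ to a non-zero class. Hence $F_*z\neq0$.
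\end{proof}

\subsection{The classification of nesting policies}\label{sec:class}

\begin{thm}\label{thm:class}
Let $\cN$ be a nesting policy, the capacities being arbitrary. In each condition below, $p$ ranges over all programs obeying $\cN$, and $x,y$ range over all idle vertices of~$C_p$. The following are equivalent:
\begin{enumerate}
\item[(i)] homotopic edge dipaths from $x$ to $y$ are always dihomotopic,
\item[(ii)] $\cN$ has no cycle and no pair whose second member is a mutex.
\end{enumerate}
Moreover, the following are equivalent:
\begin{enumerate}
\item[(i$'$)] the map $\iota\colon\dP(C_p)_x^y\to P(C_p)_x^y$ is always $\Sigma$-split,
\item[(ii$'$)] it is always injective on integral homology,
\item[(iii$'$)] $\cN$ is empty.
\end{enumerate}
\end{thm}
\begin{proof}
The first equivalence is given by Propositions~\ref{prop:acyclic} and~\ref{prop:counter0}. Proposition~\ref{prop:flat} shows that (iii$'$) implies (i$'$), which implies~(ii$'$). Suppose that $(a,b)\in\cN$. If $b$ is a mutex, then (ii$'$) fails in degree $0$ by Proposition~\ref{prop:counter0}. If $b$ is a semaphore, it fails by Proposition~\ref{prop:counterH}.
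\end{proof}

\section{Conclusion and future work}
The coincidence of homotopy and dihomotopy under the cube property is the degree~$0$ case of a splitting of path spaces. This splitting does not need asphericity. It only needs that performing an independent action does not change which sets of actions can run together. For programs, the extension to arbitrary capacities hoped for in~\cite{GM} fails without a restriction on nesting: three threads, one mutex and one semaphore of capacity~$2$ already give a counterexample. Theorem~\ref{thm:class} says exactly which restrictions are enough.

Several questions remain. The sliding hypothesis cannot be dropped in any dimension, but we do not claim that it is necessary for an individual precubical set. For a non-empty policy satisfying condition (ii) of Theorem~\ref{thm:class}, injectivity first fails in some degree between $1$ and $\min_{(a,b)\in\cN}(2\kappa_b+\kappa_a-4)$, and we have not determined this degree. We have also left aside semaphores which are nested inside themselves or used outside blocks.

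Finally, precubical sets with degenerate squares are covered here only in degree~$0$, by Remark~\ref{rem:GM}. The directed loops on the final precubical set form the configuration spaces of points in the plane~\cite{PZ}. An extension of Theorem~\ref{thm:main} to such precubical sets should therefore be related to the stable splitting of $\Omega^2S^2$.

\end{document}
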